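\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\scalar}[2]{\langle#1\,,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Tmax}{T_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

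\title[Traces of symmetries and invariant extensions]{On the traces of quantum symmetries and the invariant self-adjoint extensions of the Laplace-Beltrami operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81Q10, 35J05, 47B25, 58J32}
\keywords{Self-adjoint extensions, quantum symmetries, traceable representations, mean curvature}

\begin{document}

\begin{abstract}
Ibort, Lled\'o and P\'erez-Pardo characterized the $G$-invariant members of a class of self-adjoint extensions of the Laplace-Beltrami operator on a compact manifold with boundary. They assumed that the representation of $G$ has a unitary trace at the boundary and preserves the Neumann form. We remove both assumptions. Every unitary that commutes with the minimal Laplacian has a unitary trace and preserves the Robin condition given by half the mean curvature. This yields a criterion for invariance that applies to all symmetries and all self-adjoint extensions.

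We then determine when the curvature correction is needed in Euclidean space. For a smooth bounded domain in $\R^2$ or $\R^3$, every symmetry lies in the von Neumann algebra generated by the isometries, with exactly one exception: the concentric spherical shell in $\R^3$. In each dimension $n\geq4$ there are convex exceptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hamiltonian of a quantum particle confined to a region is built in two steps. One first writes down a symmetric differential operator in the interior, and then makes it self-adjoint by choosing a boundary condition. A symmetry of the first step may be destroyed by the second, and one would like to decide this by looking at the boundary alone. The difficulty is that a quantum symmetry is just a unitary operator. It need not come from a map of the region, so there is no evident reason why it should act unitarily on boundary values.

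Let $\Omega$ be a compact Riemannian manifold with boundary and $V$ a unitary representation of a group $G$ on $\L^2(\Omega)$. Following \cite{AIM05,ILPb}, a unitary $U$ on $\L^2(\pO)$ determines a quadratic form $Q_U$ and, under suitable conditions, a self-adjoint extension of the minimal Laplacian $\Tmin$. Ibort, Lled\'o and P\'erez-Pardo proved in \cite[Theorem~6.10]{ILPa} that $Q_U$ is $G$-invariant iff $[v(g),U]=0$ for all $g\in G$, provided that
\begin{itemize}
\item[(a)] $V$ is \emph{traceable}: $\gamma V(g)=v(g)\gamma$ for a unitary representation $v$ on $\L^2(\pO)$, where $\gamma$ is restriction to the boundary;
\item[(b)] the Neumann form is $G$-invariant;
\item[(c)] $U$ has spectral gap at $-1$ and is admissible;
\item[(d)] for the ``only if'' part, the projection onto $\ker(\1+U)$ is continuous on $\H^{1/2}(\pO)$.
\end{itemize}
Hypotheses (a) and (b) are kept in the later accounts \cite[Section~8.3]{AIM15} and \cite[Theorem~2.5]{BDP}. The second of these leaves the study of non-traceable symmetries open.

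In this article we assume only that $\Tmin$ is $G$-invariant. This follows from (a) and (b), and it is necessary if the Dirichlet and Neumann extensions ($U=\mp\1$) are both to be invariant. We prove in Theorem~\ref{thm:trace} that it already implies the existence of a unitary representation $v$ with
\begin{equation}\label{eq:intro}
\gamma V(g)=v(g)\gamma\;,\qquad \bigl(\partial_n+\tfrac12H\gamma\bigr)V(g)=v(g)\bigl(\partial_n+\tfrac12H\gamma\bigr)\;,
\end{equation}
where $H$ is the mean curvature of the boundary. Thus (a) is automatic, and (b) holds iff $v$ commutes with $H$. In Theorem~\ref{thm:all} we deduce that \emph{all} self-adjoint extensions, semi-bounded or not, can be labeled by unitaries on $\L^2(\pO)$ so that, for every symmetry group, the invariant extensions are those whose label commutes with $v$. For the forms $Q_U$ the criterion is $[v(g),\widehat U]=0$, where $\widehat U$ is an explicit curvature correction of $U$ (Theorem~\ref{thm:forms}). There (c) is dropped, and (d) is weakened to a density condition which cannot be omitted.

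It remains to ask whether (b) is automatic too, in which case no correction is needed. For domains in $\R^2$ and $\R^3$ we answer this by finding all the symmetries (Theorem~\ref{thm:rigid}). They lie in the von Neumann algebra generated by the isometries of the domain, so that (b) holds, unless the domain is a concentric spherical shell in $\R^3$. For the shell (b) can fail, and then both directions of the uncorrected criterion are false. Hypothesis (b) can also fail for convex domains in $\R^n$, for each $n\geq4$. We do not classify the symmetries in those dimensions.

Several earlier works are close to ours. The description of all extensions by boundary conditions is due to Grubb \cite{Grubb}, and a version with boundary unitaries was given by Facchi, Garnero and Ligab\`o \cite{FGL}. Invariant extensions of abstract symmetric operators were studied by Kochubei \cite{Koch}; see also \cite[Theorem~3.5]{ILPa}. What Theorem~\ref{thm:all} adds to these comes from \eqref{eq:intro}. Arendt, ter Elst and Kennedy \cite[Section~7]{AEK} obtained isometric traces for a unitary that intertwines two different Robin Laplacians. Intertwining operators are known to force congruence when they preserve order or disjointness \cite{Arendt,AK}; we assume nothing of this kind. Belishev \cite{Bel} showed that $\Tmin$ determines a generic manifold, roughly one without symmetries, and at one point we borrow his idea of enlarging subspaces by waves. We also use two standard ideas from inverse problems: reading boundary jets from the Dirichlet-to-Neumann map \cite{LU}, and probing with singular solutions \cite{Isakov}.

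The plan of the article is the following. Section~\ref{sec:basic} collects standard material. Traces are constructed in Section~\ref{sec:traces} and applied to extensions in Section~\ref{sec:ext}. Section~\ref{sec:euclid} treats Euclidean domains, and Section~\ref{sec:examples} contains the examples showing that the results are sharp.

{\bf Notation}: Scalar products are linear in the second entry. We write $\D(T)$ for the domain of $T$, $\H^s$ for Sobolev spaces and $1_Y$ for the indicator of a set $Y$. Functions are identified with multiplication operators.

\section{Basic material on the Laplace-Beltrami operator}\label{sec:basic}

Throughout, $\Omega$ is a smooth compact Riemannian manifold of dimension $n\geq2$, each component of which has non-empty boundary. Functions in $\C^\infty(\Omega)$ are smooth up to the boundary, and $\partial_n$ is the outward normal derivative on $\pO$.

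\subsection{Traces and elliptic regularity}
Let $\Tmin$ be $-\Delta$ on $\H^2_0(\Omega)$, let $\Tmax$ be its adjoint, and let $T_D$ be its Friedrichs extension, the Dirichlet Laplacian. We use the following facts (see \cite[Chapters~1 and~2]{LM} and \cite{Grubb}).
\begin{itemize}
\item[(E1)] For $s>j+\frac12$ the map $\Phi\mapsto(\gamma\Phi,\partial_n\Phi,\dots,\partial_n^j\Phi)$ is continuous from $\H^s(\Omega)$ onto $\prod_{i=0}^j\H^{s-i-1/2}(\pO)$.
\item[(E2)] $T_D$ and the clamped bilaplacian $\Tmax\Tmin$ are invertible. For integers $k\geq0$ their inverses map $\H^k(\Omega)$ onto $\H^{k+2}\cap\H^1_0$ and $\H^{k+4}\cap\H^2_0$, respectively.
\item[(E3)] $\C^\infty(\Omega)$ is dense in $\D(\Tmax)$ for the graph norm. The maps $\gamma$ and $\partial_n$ extend continuously to $\D(\Tmax)$, with values in $\H^{-1/2}(\pO)$ and $\H^{-3/2}(\pO)$. Moreover, $\gamma\colon\ker\Tmax\to\H^{-1/2}(\pO)$ is an isomorphism.
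\end{itemize}

\subsection{The collar of the boundary}
Let $t$ be the distance to $\pO$. On a collar $[0,\epsilon)\times\pO$ the metric is $dt^2+h_t$ and the volume is $\rho\,dt\,d\sigma$, where $d\sigma$ is the volume of $\pO$. The \textbf{mean curvature} is $H:=-\partial_t\rho|_{t=0}$. It is the sum of the principal curvatures, and equals $n-1$ for the unit ball. On the collar,
\begin{equation}\label{eq:collar}
\begin{gathered}
\rho^{1/2}(-\Delta)\rho^{-1/2}=-\partial_t^2+B(t)\;,\\
B(t):=-\rho^{1/2}\Delta_{h_t}\rho^{-1/2}+\rho^{-1/2}(\partial_t^2\rho^{1/2})\;.
\end{gathered}
\end{equation}
The Taylor coefficients $B_j:=\partial_t^jB(0)$ are formally self-adjoint differential operators on $\pO$. We put
\[
\nu\Phi:=\partial_n\Phi+\tfrac12H\gamma\Phi=-\partial_t(\rho^{1/2}\Phi)|_{t=0}\;.
\]
For $k\geq0$ and $\varphi\in\C^\infty(\pO)$ let $\Pi_k\varphi$ be the solution of $(k^2-\Delta)\Phi=0$, $\gamma\Phi=\varphi$, and set $M_k:=\nu\Pi_k$. On $\H^1(\Omega)$ we consider the closed, semi-bounded forms
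\[
Q_N(\Phi):=\norm{d\Phi}^2\;,\qquad Q_H(\Phi):=\norm{d\Phi}^2+\tfrac12\scalar{\gamma\Phi}{H\gamma\Phi}\;.
\]
Their operators $T_N$ and $T_H$ have boundary conditions $\partial_n\Phi=0$ and $\nu\Phi=0$.

\subsection{Invariant operators and forms}
Let $V$ be a unitary representation of a group $G$. An operator $T$ is \textbf{$G$-invariant} if $V(g)TV(g)^*=T$ for all $g$. A form $Q$ is \textbf{$G$-invariant} if every $V(g)$ preserves its domain and its values. A closed, semi-bounded form is $G$-invariant iff its operator is \cite[Theorem~4.2]{ILPa}.

\begin{definition}
A \textbf{symmetry} is a unitary $V$ on $\L^2(\Omega)$ such that $V\Tmin V^*=\Tmin$.
\end{definition}

A symmetry commutes with $\Tmax$ and $T_D$, since these are canonically determined by $\Tmin$. The symmetries are the unitary elements of the von Neumann algebra $\mathcal M$ of bounded operators commuting with $\Tmin$ and $\Tmax$ (cf.\ \cite[Section~5]{ILPa}). In particular they span $\mathcal M$.

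\section{Traces of symmetries}\label{sec:traces}

We show first that the Sobolev spaces can be recovered from $\Tmin$.

\begin{lemma}\label{lem:sobolev}
A symmetry restricts to a bounded operator on $\H^s(\Omega)$ for every $s\geq0$.
\end{lemma}

\begin{proof}
We claim that for every integer $k\geq0$
\[
\H^{k+2}(\Omega)=T_D^{-1}\H^k(\Omega)+\Tmin(\Tmax\Tmin)^{-1}\H^k(\Omega)\;.
\]
By (E2) the right-hand side is $(\H^{k+2}\cap\H_0^1)+\Delta(\H^{k+4}\cap\H^2_0)$. Given $\Phi\in\H^{k+2}$, use (E1) to choose $u\in\H^{k+4}$ with $\gamma u=\partial_nu=0$ and $\partial_n^2u=\gamma\Phi$. Then $\gamma(\Phi-\Delta u)=0$, which proves the claim. A symmetry commutes with both operators on the right, so by induction it preserves every $\H^{2j}(\Omega)$. The closed graph theorem and interpolation finish the proof.
\end{proof}

Next we recover the scalar product of $\L^2(\pO)$ from solutions that concentrate at the boundary.

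\begin{lemma}\label{lem:layer}
Let $\varphi\in\C^\infty(\pO)$, $\Psi\in\C^\infty(\Omega)$ and $N\geq0$. As $k\to\infty$,
\begin{align}
k^2\scalar{\Psi}{\Pi_k\varphi}&=k\scalar{\gamma\Psi}{\varphi}-\scalar{\nu\Psi}{\varphi}+O(k^{-1/2})\;,\label{eq:layer1}\\
M_k\varphi&=k\varphi+\sum_{j=1}^Nk^{-j}m_j\varphi+O(k^{-N-1/2})\quad\text{in }\L^2(\pO)\;.\label{eq:layer2}
\end{align}
Here $m_j-2^{-j}B_{j-1}$ is a non-commutative polynomial in $B_0,\dots,B_{j-2}$ with constant coefficients.
\end{lemma}

\begin{proof}
Define smooth functions on the collar by
\[
b_0(t)=\varphi\;,\qquad 2\partial_tb_{j+1}=\partial_t^2b_j-B(t)b_j\;,\qquad b_{j+1}(0)=0\;.
\]
Let $\chi(t)$ be a cut-off equal to $1$ near $0$, and put
\[
\Phi_N=\chi\rho^{-1/2}e^{-kt}\sum_{j=0}^Nk^{-j}b_j\;.
\]
By \eqref{eq:collar}, $(k^2-\Delta)\Phi_N$ equals $k^{-N}\chi\rho^{-1/2}e^{-kt}(B-\partial_t^2)b_N$ up to exponentially small terms. Its $\L^2$-norm is therefore $O(k^{-N-1/2})$. The difference $u=\Pi_k\varphi-\Phi_N$ lies in $\D(T_D)$, so the spectral theorem and (E2) give
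\[
k^2\norm{u}+\norm{u}_{\H^2}=O(k^{-N-1/2})\;.
\]
For $N=0$ we obtain
\[
k^2\scalar{\Psi}{\Pi_k\varphi}=k^2\int_0^\epsilon e^{-kt}\chi(t)\scalar{(\rho^{1/2}\Psi)(t,\cdot)}{\varphi}\,dt+O(k^{-1/2})\;,
\]
and Taylor expansion at $t=0$ gives \eqref{eq:layer1}.

Applying $\nu$ to $\Phi_N+u$ gives \eqref{eq:layer2} with $m_j\varphi=-\partial_tb_j(0)$. For $i\geq1$ we have $\partial_t^ib_1(0)=-\frac12B_{i-1}\varphi$ and, if $j\geq1$,
\[
2\partial_t^ib_{j+1}(0)=\partial_t^{i+1}b_j(0)-\sum_{l=1}^{i-1}\binom{i-1}{l}B_{i-1-l}\,\partial_t^lb_j(0)\;.
\]
By induction on $j$, the function $\partial_t^ib_j(0)+2^{-j}B_{i+j-2}\varphi$ is a polynomial in the $B_l$ with $l<i+j-2$, applied to $\varphi$. The case $i=1$ is the last assertion.
\end{proof}

\begin{theorem}\label{thm:trace}
For every symmetry $V$ there is a unique unitary $v$ on $\L^2(\pO)$, called its \textbf{trace}, with $\gamma V=v\gamma$ on $\H^1(\Omega)$. Moreover:
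\begin{itemize}
\item[(i)] $v$ defines an automorphism of $\H^s(\pO)$ for every $s\in\R$;
\item[(ii)] $\gamma V=v\gamma$ and $\nu V=v\nu$ on $\D(\Tmax)$;
\item[(iii)] on $\C^\infty(\pO)$, $v$ commutes with all $M_k$ and all $B_j$.
\end{itemize}
\end{theorem}

\begin{proof}
The symmetry $V$ preserves $\H^1_0(\Omega)=\D(T_D^{1/2})$. By Lemma~\ref{lem:sobolev} and (E1), the formula $v\gamma\Phi:=\gamma V\Phi$ defines an automorphism of $\H^s(\pO)$ for each $s\geq\frac12$, with inverse induced by $V^*$. Uniqueness for the Dirichlet problem gives $V\Pi_k=\Pi_kv$ on $\C^\infty(\pO)$. Hence, for smooth $\Psi$ and $\varphi$,
\[
\scalar{V\Psi}{\Pi_kv\varphi}=\scalar{\Psi}{\Pi_k\varphi}\;,\qquad k\geq0\;.
\]
Expanding both sides by \eqref{eq:layer1} we get
\[
\scalar{v\gamma\Psi}{v\varphi}=\scalar{\gamma\Psi}{\varphi}\;,\qquad\scalar{\nu V\Psi}{v\varphi}=\scalar{\nu\Psi}{\varphi}\;.
\]
The first identity shows that $v$ extends to a unitary. The second then gives $\nu V=v\nu$ on $\C^\infty(\Omega)$. Now (i) follows by interpolation and duality, and (ii) by (E3).

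Finally, $M_kv=\nu V\Pi_k=vM_k$. By \eqref{eq:layer2} the operator $v$ commutes with every $m_j$, and hence, by induction, with every $B_j$.
\end{proof}

By linearity every element of $\mathcal M$ has a bounded trace satisfying (ii). We can now clarify hypotheses (a) and (b) of the introduction.

\begin{corollary}\label{cor:equiv}
Let $V$ be a unitary representation of a group $G$ on $\L^2(\Omega)$.
\begin{itemize}
\item[(i)] $\Tmin$ is $G$-invariant iff $V$ is traceable and $Q_H$ is $G$-invariant. In that case $v$ is strongly continuous whenever $V$ is.
\item[(ii)] $V$ is traceable and $Q_N$ is $G$-invariant iff $\Tmin$ is $G$-invariant and $[v(g),H]=0$ for all $g\in G$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Tmin$ be invariant. The traces $v(g)$ form a representation by uniqueness. For smooth $\Phi$ we have $Q_H(\Phi)=\scalar{\Phi}{\Tmax\Phi}+\scalar{\gamma\Phi}{\nu\Phi}$, so $Q_H$ is invariant by Theorem~\ref{thm:trace} and density. Consequently $Q_N$ is invariant iff $v$ commutes with $H$. For large $c$ the norm $\norm{(T_H+c)^{1/2}\,\cdot\,}$ is equivalent to that of $\H^1(\Omega)$, and $V$ commutes with $T_H$. Strong continuity thus passes from $\L^2(\Omega)$ to $\H^1(\Omega)$, and from there to $v$.

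Conversely, let $V$ be traceable and let $Q_H$ or $Q_N$ be invariant. Then $V$ preserves $\H^1_0(\Omega)$ and the Dirichlet form. So it commutes with $T_D$ and with $T_H$ or $T_N$. Since $\D(T_D)\cap\D(T_H)=\D(T_D)\cap\D(T_N)=\H^2_0(\Omega)$, it commutes with $\Tmin$.
\end{proof}

\begin{remark}
In particular, a unitary commuting with $T_D$ and $T_N$ commutes with all Robin Laplacians with constant parameter. Applied to a disjoint union of two smooth domains, this gives a converse to the result of \cite{AEK} that a unitary intertwining two Robin Laplacians intertwines the Dirichlet and Neumann ones.
\end{remark}

\section{Invariant self-adjoint extensions}\label{sec:ext}

In this section $V$ is any unitary representation of a group $G$ for which $\Tmin$ is $G$-invariant, and $v$ is its trace.

\subsection{The class of all extensions}
The operator $M_0$ is the Dirichlet-to-Neumann map plus $H/2$. It is a self-adjoint, elliptic pseudodifferential operator of order one, so $\Lambda:=(\1+M_0^2)^{1/4}$ maps $\H^s(\pO)$ isomorphically onto $\H^{s-1/2}(\pO)$. Following the construction of \cite{Grubb}, define on $\D(\Tmax)$
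\[
\Gamma_0:=\Lambda^{-1}\gamma\;,\qquad\Gamma_1:=\Lambda(\nu-M_0\gamma)\;.
\]
For a unitary $U$ on $\L^2(\pO)$ let $T^U$ be the restriction of $\Tmax$ to those $\Phi$ with
\[
(\Gamma_0-i\Gamma_1)\Phi=U(\Gamma_0+i\Gamma_1)\Phi\;.
\]
These definitions do not depend on $G$ or $V$.

\begin{theorem}\label{thm:all}
The map $U\mapsto T^U$ is a bijection from the unitaries on $\L^2(\pO)$ onto the self-adjoint extensions of $\Tmin$. The extension $T^U$ is $G$-invariant iff $[v(g),U]=0$ for all $g\in G$.
\end{theorem}

\begin{proof}
The first statement is classical, and we recall the reason. We have $\D(\Tmax)=\D(T_D)\dotplus\ker\Tmax$. The map $\nu-M_0\gamma$ vanishes on the second summand. On the first it equals $\partial_n$, whose range is $\H^{1/2}(\pO)$. By (E3), $(\Gamma_0,\Gamma_1)$ maps $\D(\Tmax)$ continuously onto $\L^2(\pO)\oplus\L^2(\pO)$, and Green's formula
\[
\scalar{\Tmax\Phi}{\Psi}-\scalar{\Phi}{\Tmax\Psi}=\scalar{\Gamma_0\Phi}{\Gamma_1\Psi}-\scalar{\Gamma_1\Phi}{\Gamma_0\Psi}
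\]
extends from smooth functions. Thus we have a boundary triple, and for any boundary triple $U\mapsto T^U$ is a bijection onto the self-adjoint extensions \cite[Chapter~14]{Schm}.

By Theorem~\ref{thm:trace}, $v(g)$ commutes with $M_0$ on a core, hence with $\Lambda$, and $\Gamma_jV(g)=v(g)\Gamma_j$ for $j=0,1$. Therefore $V(g)T^UV(g)^*=T^{v(g)Uv(g)^*}$, and injectivity gives the second statement.
\end{proof}

\subsection{Unitaries at the boundary and quadratic forms}
We turn to the labeling used in \cite{ILPa}, which differs from the preceding one. Let $U$ be any unitary on $\L^2(\pO)$ and $W:=\ker(\1+U)$. The partial Cayley transform $A_U:=i(U-\1)(U+\1)^{-1}$ is a self-adjoint operator in $W^\perp$ with domain $\ran(\1+U)$. Every pair consisting of a closed subspace and a self-adjoint operator in its orthogonal complement arises from exactly one $U$. The unitary has \textbf{spectral gap at $-1$} if $A_U$ is bounded, and is \textbf{admissible} if moreover $A_UP_{W^\perp}$ is bounded on $\H^{1/2}(\pO)$.

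\begin{definition}
Let $X_U:=\ran(\1+U)\cap\H^{1/2}(\pO)$ and
\[
Q_U(\Phi):=\norm{d\Phi}^2-\scalar{\gamma\Phi}{A_U\gamma\Phi}\;,\qquad\Phi\in\H^1(\Omega)\,,\ \gamma\Phi\in X_U\;.
\]
We call $U$ \textbf{regular} if $X_U$ is a core for $A_U$. The \textbf{curvature correction} $\widehat U$ is the unitary with $\ker(\1+\widehat U)=W$ and
\[
A_{\widehat U}=A_U+\tfrac12P_{W^\perp}HP_{W^\perp}\;.
\]
\end{definition}

When $U$ has spectral gap, $Q_U$ is the form of \cite[Definition~6.6]{ILPa}. Hypotheses (c) and (d) imply regularity, since then $X_U=P_{W^\perp}\H^{1/2}(\pO)$. Any unitary mapping $\C^\infty(\pO)$ into $\H^{1/2}(\pO)$ is also regular, with or without a gap, because $(\1+U)\C^\infty(\pO)$ is a core for $A_U$. Thus the next result extends \cite[Theorem~6.10, Corollaries~6.11 and~6.13]{ILPa}.

\begin{theorem}\label{thm:forms}
Let $U$ be a unitary on $\L^2(\pO)$.
\begin{itemize}
\item[(i)] If $[v(g),\widehat U]=0$ for all $g\in G$, then $Q_U$ is $G$-invariant.
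\item[(ii)] If $U$ is regular, the converse holds.
\item[(iii)] If $U$ has spectral gap at $-1$, then $Q_U$ is closed and semi-bounded, and $Q_U=Q_{U'}$ for a regular unitary $U'$ with spectral gap. The extension of $\Tmin$ representing $Q_U$ is $G$-invariant iff $[v(g),\widehat{U'}]=0$ for all $g\in G$.
\item[(iv)] The hats can be omitted in these statements for every $U$ iff $Q_N$ is $G$-invariant.
\end{itemize}
\end{theorem}

\begin{proof}
We have $Q_U(\Phi)=Q_H(\Phi)-\scalar{\gamma\Phi}{A_{\widehat U}\gamma\Phi}$, and $Q_H$ is invariant. By polarization, $Q_U$ is invariant iff for all $g$
\begin{equation}\label{eq:crit}
v(g)X_U=X_U\;,\qquad\scalar{v(g)\psi}{A_{\widehat U}v(g)\varphi}=\scalar{\psi}{A_{\widehat U}\varphi}\quad(\varphi,\psi\in X_U)\;.
\end{equation}

(i) Here $v(g)$ commutes with $P_W$ and $A_{\widehat U}$. It also preserves $\H^{1/2}(\pO)$, and $\D(A_{\widehat U})=\D(A_U)$. This gives \eqref{eq:crit}.

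(ii) As $X_U$ is dense in $W^\perp$, \eqref{eq:crit} shows that $v(g)$ commutes with $P_W$. It also shows that the self-adjoint operators $v(g)^*A_{\widehat U}v(g)$ and $A_{\widehat U}$ agree on $X_U$. This is a core for $A_{\widehat U}$, so they are equal.

(iii) The domain of $Q_U$ is closed in $\H^1(\Omega)$, the operator $A_U$ is bounded, and $\norm{\gamma\Phi}^2\leq\varepsilon\norm{d\Phi}^2+C_\varepsilon\norm{\Phi}^2$ for every $\varepsilon>0$. Hence $Q_U$ is closed and semi-bounded, and its operator extends $\Tmin$ by Green's formula. Let $P$ project onto the $\L^2$-closure of $X_U$. Define $U'$ by $\ker(\1+U')=\ker P$ and $A_{U'}=PA_UP$. Then $X_{U'}=X_U$, so $U'$ is regular and $Q_{U'}=Q_U$. Now apply (i) and (ii) to $U'$.

(iv) If $Q_N$ is invariant, then $v(g)$ commutes with $H$, so it commutes with $U$ iff it commutes with $\widehat U$. For the converse take $U=\1$ in (i).
\end{proof}

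\section{Symmetries of Euclidean domains}\label{sec:euclid}

In this section $\Omega$ is the closure of a bounded, connected, open subset $\Omega^\circ$ of $\R^n$ with smooth boundary, and $n\in\{2,3\}$. A \emph{motion} is an isometry of $\R^n$. Let $\mathcal I\subset\mathcal M$ be the von Neumann algebra generated by the operators $V_g\Phi=\Phi\circ g^{-1}$, where $g$ runs through the motions with $g\Omega=\Omega$.

\begin{theorem}\label{thm:rigid}
We have $\mathcal M=\mathcal I$, unless $n=3$ and $\Omega$ is the shell between two concentric spheres.
\end{theorem}

The elements of $\mathcal I$ commute with $T_N$, so we obtain the following consequence.

\begin{corollary}
Suppose that $\Omega$ is not a concentric shell in $\R^3$ and that $\Tmin$ is $G$-invariant. Then $V$ is traceable and $Q_N$ is $G$-invariant. For every regular $U$, the form $Q_U$ is $G$-invariant iff $[v(g),U]=0$ for all $g\in G$.
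\end{corollary}

To prove the theorem we first find non-constant functions that commute with all traces. They force each trace to be a superposition of motions on some piece of the boundary. Point sources then show that these motions preserve $\Omega$. One piece of the boundary is enough, by the following lemma.

\begin{lemma}\label{lem:ucp}
Let $V\in\mathcal M$ have trace $v$. If $1_Cv=0$ for some non-empty open $C\subset\pO$, then $V=0$.
\end{lemma}

\begin{proof}
If $\Phi$ is a Dirichlet eigenfunction, then $V\Phi$ solves the same equation and has zero Cauchy data on $C$. By Holmgren's theorem $V\Phi=0$.
\end{proof}

\subsection{Functions commuting with all traces}
Let $\F$ be the algebra of real smooth functions on $\pO$ that commute with the traces of all symmetries. Let $S$ be the shape operator and $\kappa_i$ its eigenvalues. Then $h_t=h_0((\1-tS)^2\,\cdot\,,\cdot)$ and $\rho=\det(\1-tS)$, so $B(t)$ is rational in $t$. Put $D=\det(z-S)$ and $\xi=\nabla D/(2D)$, where $\nabla$ and $\dv$ refer to $\pO$. By \eqref{eq:collar}, the operator $R(z):=z^{-2}B(1/z)$ is
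\begin{equation}\label{eq:R}
\begin{split}
R(z)={}&-\dv\circ(z-S)^{-2}\nabla+\dv\bigl((z-S)^{-2}\xi\bigr)+\xi\cdot(z-S)^{-2}\xi\\
&-\frac14\Bigl(\frac{\kappa_1}{z-\kappa_1}-\frac{\kappa_2}{z-\kappa_2}\Bigr)^2\;,
\end{split}
\end{equation}
where the fraction containing $\kappa_2$ is absent if $n=2$. The double commutators $[[B_j,f],f']$ for $j=0,1$ and Theorem~\ref{thm:trace} show that
\begin{equation}\label{eq:closed}
f,f'\in\F\quad\Longrightarrow\quad\nabla f\cdot\nabla f'\in\F\;,\quad\nabla f\cdot S\nabla f'\in\F\;.
\end{equation}

For $n=3$ put $\mu=\kappa_1-\kappa_2$. Away from the umbilics let $e_1,e_2$ be unit principal directions and $a_i=\dv e_i$. Then $[e_1,e_2]=a_2e_1-a_1e_2$, and the Codazzi and Gauss equations read
\begin{equation}\label{eq:GC}
e_1\kappa_2=\mu a_1\;,\quad e_2\kappa_1=-\mu a_2\;,\quad e_1a_1+a_1^2+e_2a_2+a_2^2=-\kappa_1\kappa_2\;.
\end{equation}
We call a component of $\pO$ \emph{round} if it is a circle or a sphere.

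\begin{proposition}\label{prop:curv}
If $n=2$, then $\kappa_1\in\F$. If $n=3$, then $\mu^2\in\F$ and $H\mu^2\in\F$.
\end{proposition}

\begin{proof}
\emph{Step 1: invariant subspaces.} For a polynomial $F$ put $L_F=\frac1{2\pi i}\oint F(z)R(z)\,dz$, integrating over a large circle. This is a finite linear combination of the $B_j$, so it commutes with all traces. The coefficients of $R(z)$, and their derivatives along $\pO$, are polynomials in $z$ divided by powers of $D$. The corresponding integrals are divided differences at the real nodes $\kappa_i$. They are therefore bounded by finitely many derivatives of $F$ on a compact real interval.

By approximation, $L_F$ is defined for every $F\in\C^\infty(\R)$. It is a differential operator with smooth coefficients that commutes with all traces. Its coefficients at a point are still the sums of the residues of those of $FR$, computed with the Taylor series of $F$ at the $\kappa_i$. For an open interval $I$ the closed subspace
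\[
\mathcal K_I:=\{\varphi\in\L^2(\pO)\mid L_F\varphi=0\text{ as a distribution for all }F\in\C_c^\infty(I)\}
\]
is thus invariant under all traces and their adjoints.

Let $O_I$ be the open set where some principal curvature lies in $I$. Put $Z=\{0\}$ if $n=2$. If $n=3$, let $Z$ be the span of the indicators of the round components. We claim that
\begin{equation}\label{eq:K}
\mathcal K_I=\L^2(\pO\setminus O_I)+Z\;.
\end{equation}
The inclusion ``$\supset$'' holds because the coefficients of $L_F$ are supported in $O_I$ and $R(z)Z=0$.

Let $\varphi\in\mathcal K_I$. Near a point where $\kappa_1$ is a simple eigenvalue lying in $I$, write the polar part of $R(z)$ at $\kappa_1$ as $\sum_{j=1}^4(z-\kappa_1)^{-j}R_j$. Choose $F$ equal to $1,z,z^2,z^3$ near $\kappa_1$ and to zero near $\kappa_2$. This gives $R_j\varphi=0$ for each $j$. From \eqref{eq:R},
\[
R_4=-\tfrac54(e_1\kappa_1)^2\;,
\]
where $e_1=\partial_s$ is the arclength derivative if $n=2$.

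\emph{Step 2: curves.} Here $R_2=-\partial_s^2-\kappa_1^2/4$. Consider a component of $O_I$. If $\kappa_1$ is not constant on it, then $R_4\varphi=0$ makes $\varphi$ vanish on an arc, and $R_2\varphi=0$ makes it vanish on the whole component. Otherwise the component is a full circle, of length $2\pi/|\kappa_1|$. All solutions of $R_2\varphi=0$ are then antiperiodic, so again $\varphi=0$. This proves \eqref{eq:K} for $n=2$.

\emph{Step 3: non-umbilic points of surfaces.} Let $\kappa_1$ be either the larger or the smaller principal curvature, and $O=\{\mu\neq0,\ \kappa_1\in I\}$. We call the maximal integral curves of $e_1$ in $O$ leaves. By \eqref{eq:R}, $R_2$ is $-e_1^2-a_1e_1$ plus a smooth function. So in a flow box $\varphi$ is a combination of two smooth fundamental solutions along the leaves, whose coefficients are $\L^2$-functions of the transversal variable. It follows that $O\cap\supp\varphi$ is a union of leaves, none of which is isolated in a flow box. Since $R_4\varphi=0$, the function $e_1\kappa_1$ vanishes on this set, and hence vanishes there to infinite order.

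Suppose that $\ell$ is a leaf in $\supp\varphi$, and write $\equiv$ for equality to infinite order along $\ell$. By \eqref{eq:GC}, $e_1\mu\equiv-a_1\mu$. The formula for $[e_1,e_2]$ then shows that $e_1f\equiv0$ implies $e_1(\mu^{-1}e_2f)\equiv0$. Taking $f=\kappa_1$ and then $f=a_2$, we see that $\kappa_1$, $a_2$ and $c:=\mu^{-1}e_2a_2$ are constant along $\ell$. With $\omega^2:=\kappa_1^2+a_2^2$, the Gauss equation on $\ell$ becomes
\[
e_1^2(\mu^{-1})+\omega^2\mu^{-1}=\kappa_1-c\;.
\]
Thus $\ell$ cannot reach an umbilic in finite length, and so it is complete. It has constant normal curvature $\kappa_1$, constant geodesic curvature $\pm a_2$ and zero geodesic torsion. Being bounded, it is a circle of radius $1/\omega$.

We compute $R_2$ on $\ell$. There the $e_1$-component of $\xi$ is $-\mu a_1/(2(z-\kappa_2))$, which equals $-a_1/2$ at $z=\kappa_1$. Hence the $e_1$-terms of \eqref{eq:R} contribute $-(e_1+a_1/2)^2$. The $e_2$-component of $\xi$ has polar part $-e_2\kappa_1/(2(z-\kappa_1))$, so the $e_2$-terms contribute $(-\frac12+\frac14)(e_2\kappa_1)^2\mu^{-2}=-a_2^2/4$. The last term contributes $-\kappa_1^2/4$. Therefore
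\[
R_2=-\bigl(e_1+\tfrac12a_1\bigr)^2-\tfrac14\omega^2\qquad\text{on }\ell\;.
\]
Its solutions $|\mu|^{1/2}e^{\pm i\omega s/2}$, with $s$ the arclength, change sign after one turn. The leaves of $\supp\varphi$ near $\ell$ are nearby circles with the same property. Following the two coefficients of $\varphi$ once around them gives $\varphi=-\varphi$ almost everywhere near $\ell$, a contradiction. So $\varphi=0$ on the non-umbilic part of $O_I$.

\emph{Step 4: umbilics.} An umbilic in $O_I$ lies in a component $C$ of the open set where both curvatures belong to $I$. Taking $F(z)=z$ on compact subintervals of $I$ gives the elliptic equation $B_0\varphi=(-\Delta_\pO-\mu^2/4)\varphi=0$ on $C$. If $C$ contains a non-umbilic point, then $\varphi=0$ on $C$ by Step~3 and unique continuation. Otherwise the curvature is constant on $C$. Then $C$ is closed, hence a round component, and $\varphi$ is constant on it. This proves \eqref{eq:K} for $n=3$.

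\emph{Step 5: conclusion.} By \eqref{eq:K}, all traces commute with the projections $1_{O_I}(\1-P_Z)$. Letting $I$ run through the half-lines, we find that they commute with $(\max_i\kappa_i)(\1-P_Z)$ and $(\min_i\kappa_i)(\1-P_Z)$. The proposition follows, since $\mu P_Z=0$ when $n=3$.
\end{proof}

\subsection{Domains with round boundary}
Proposition~\ref{prop:curv} gives only locally constant functions when every component is round, so this case needs its own argument.

\begin{proposition}\label{prop:round}
Suppose that all components $\Sigma_j$ of $\pO$ are round, with centers $x_j$, and that the outer one, $\Sigma_0$, has center $0$.
\begin{itemize}
\item[(i)] If $\Omega$ is a disc, a ball or a concentric planar annulus, then $\mathcal M=\mathcal I$.
\item[(ii)] If $x_j\neq0$ for some $j$, then $|x|^2\in\F$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be a symmetry, and let $v_{ij}\colon\L^2(\Sigma_j)\to\L^2(\Sigma_i)$ be the blocks of its trace. Let $c_j$ be the principal curvature of $\Sigma_j$; only $c_0$ is positive. On spherical harmonics of degree $l$ on $\Sigma_j$ we have $B_0=\lambda_lc_j^2$ and $B_1=2\lambda_lc_j^3$, where $\lambda_l=l^2-\frac14$ if $n=2$ and $\lambda_l=l(l+1)$ if $n=3$. Hence $v_{ij}$ preserves the degree. If $c_i\neq c_j$ it vanishes, except possibly on constants when $n=3$.

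(i) Here $v_{0j}=0$ for $j\neq0$. The spaces of spherical harmonics are inequivalent irreducible representations of $O(n)$. So $v_{00}$, acting on the angular variable in $\L^2(\Omega)$, belongs to $\mathcal I$. It equals $V$ by Lemma~\ref{lem:ucp}.

(ii) Fix $i$ and a polynomial $\Phi$. For each $j$ with $c_j=c_i$, write $\Phi$ in polar coordinates about $x_j$, discarding the radial part if $n=3$. Apply $v_{ij}$ to the angular variable and read the result in polar coordinates about $x_i$. The sum over $j$ is a polynomial $V^{(i)}\Phi$. The map $V^{(i)}$ commutes with $\Delta$, and $V^{(0)}$ also commutes with $|x|^2$.

Put $u_i=V\Phi-V^{(i)}\Phi$ and suppose that $\Delta^{N+1}\Phi=0$, so that $\Delta^{N+1}u_i=0$. If $n=2$, all the functions $\Delta^ku_0$ have zero Cauchy data on $\Sigma_0$. Then $u_0=0$, and $V$ commutes with $|x|^2$.

If $n=3$, all the $\Delta^ku_i$ have constant Cauchy data on $\Sigma_i$. By uniqueness, $u_i$ is a linear combination of the radial solutions $|x-x_i|^k$, $-1\leq k\leq2N$. Choose $i$ with $x_i\neq0$. Since $u_0-u_i$ is a polynomial, analytic continuation shows that $u_0$ is smooth at $0$. Thus $u_0$ lies in $\mathcal R_N:=\operatorname{span}(1,|x|^2,\dots,|x|^{2N})$.

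It follows that $[V,|x|^2]$ maps polynomials into $\mathcal R:=\bigcup_N\mathcal R_N$. Since $V^{(0)}\mathcal R=0$, it also follows that $V$ preserves each $\mathcal R_N$. Being unitary, $V$ acts by a scalar on each line $\mathcal R_N\ominus\mathcal R_{N-1}$. These scalars coincide, because $V$ commutes with $\Delta$, which lowers the degree in $|x|^2$ by exactly one. So $V^*$ commutes with $|x|^2$ on $\mathcal R$, that is, the range of $[V,|x|^2]$ is orthogonal to $\mathcal R$. Hence $[V,|x|^2]=0$. In both dimensions, taking traces gives $|x|^2\in\F$.
\end{proof}

\subsection{From the boundary to the domain}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:round}~(i) we may assume that $\pO$ does not consist of concentric round components. Then $\F$ contains a function $f_0$ that is not locally constant. If all components are round we take $f_0=|x|^2$. Otherwise we take $\kappa_1$ if $n=2$, and one of $\mu^2$, $H\mu^2$ if $n=3$. Indeed, if both of these were constant on a non-round component, then \eqref{eq:GC} would make it flat, which is impossible for a closed surface in $\R^3$.

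Let $r\geq1$ be the largest number of elements of $\F$ whose differentials are independent at some point. If $r=n-1$, let $f=(f_1,\dots,f_r)$ consist of such elements. Otherwise $n=3$ and $r=1$, and we take $f=f_0$.

\emph{Step 1: localization.} By Sard's theorem there is an open ball $\mathcal B\subset f(\pO)\setminus\{0\}$ of regular values. The set $f^{-1}(\mathcal B)$ has finitely many components. Each is diffeomorphic to $\mathcal B$ if $r=n-1$, and to $\mathcal B\times S^1$ otherwise. By the choice of $r$, on each component every element of $\F$ is a function of $f$.

Consider the non-empty unions $Y$ of components of $f^{-1}(\mathcal B')$, for balls $\mathcal B'\subset\mathcal B$, such that $1_Y$ commutes with all traces. One of them is $f^{-1}(\mathcal B)$. Choose one with the fewest components, $Y=C_1\cup\dots\cup C_N$. Then each $\phi\in\F$ is the \emph{same} function of $f$ on all the $C_j$. Otherwise we could shrink $\mathcal B'$ and use a spectral projection of $\phi$ to discard some of the components.

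\emph{Step 2: the $C_j$ are congruent.} Let $r=n-1$. By \eqref{eq:closed}, both fundamental forms are the same on all $C_j$ in the coordinates $f$. The uniqueness part of Bonnet's theorem gives motions $g_j$, with $g_1=\mathrm{id}$, that map $C_j$ onto $C_1$ and preserve $f$ and the outward normal.

Now let $n=3$ and $r=1$. Reparametrize $f$ as a function $s$ with $|\nabla s|=1$. Put $a=\dv\nabla s$, and let $S_{ij}$ be the entries of $S$ in an orthonormal frame starting with $\nabla s$. By \eqref{eq:closed}, $S_{11}$ is a function of $s$ on $Y$. We claim the same for $S_{22}$, $S_{12}^2$ and $a$. If $f=|x|^2$, this holds because on a sphere $S$ is scalar and $a=\partial_s\log|\nabla f|$. Otherwise $Y$ contains no umbilics, since $0\notin\mathcal B$. Then $\mu^2$ and $H$ are functions of $s$, hence so are $S_{22}$ and $S_{12}^2$. The Codazzi equations
\[
\partial_sS_{22}=a(S_{11}-S_{22})\;,\qquad\partial_sS_{12}=-2aS_{12}
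\]
now determine $a$, which proves the claim.

Each level curve is closed and has constant geodesic curvature, normal curvature and geodesic torsion. Hence $S_{12}=0$, and the curve is a circle of radius $\varrho(s)=(a^2+S_{22}^2)^{-1/2}$. Carry its angle $\theta$ along the flow of $\nabla s$. On every $C_j$ the fundamental forms are then $ds^2+\varrho^2d\theta^2$ and $S_{11}ds^2+S_{22}\varrho^2d\theta^2$. By Bonnet's theorem $C_1$ is a surface of revolution with polar angle $\theta$, and there are motions $g_j$ as before, which also preserve $\theta$.

\emph{Step 3: the traces on $Y$.} Let $V$ be a symmetry with trace $v$. Since $v$ commutes with $1_Y$ and with functions of $f$, it preserves $\C_c^\infty(Y)$. It also commutes with the operators
\[
[B_0,f_i]=-2\nabla f_i\cdot\nabla-\Delta_\pO f_i\;,
\]
whose coefficients on $Y$ are functions of $f$ by Step~2. Hence it commutes with each $\partial/\partial f_i$. Consequently $v=\1\otimes w$ on $\L^2(Y)$, where $w=(w_{ij})_{i,j=1}^N$ acts on the fibre of $f$. If $r=n-1$, the $w_{ij}$ are numbers. Otherwise they are bounded operators on $\L^2(S^1)$, and they commute with $\partial_\theta^2$ because $v$ commutes with $B_0$.

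Below, $E_p$ is the fundamental solution of $\Delta$ with pole $p$. For $p\notin\Omega$ it is smooth and harmonic on $\Omega$, and so is $VE_p$. Note also that $g_jp\notin C_1$ for such $p$.

\emph{Step 4: the case $r=n-1$.} The functions $VE_p$ and $\sum_jw_{1j}E_{g_jp}$ have the same Cauchy data on $C_1$. They therefore agree on $\Omega^\circ$ away from the poles. For $p$ in a dense subset of $\R^n\setminus\Omega$ the points $g_jp$ are distinct, so $g_jp\notin\Omega^\circ$ whenever $w_{1j}\neq0$. For these $j$ we get $\Omega\subset g_j\Omega$, and equality follows by comparing volumes. Lemma~\ref{lem:ucp} gives $V=\sum_{w_{1j}\neq0}w_{1j}V_{g_j}\in\mathcal I$.

\emph{Step 5: the case $n=3$, $r=1$.} Use cylindrical coordinates $(y,\theta)$ about the axis of $C_1$, with $y$ in the open meridian half-plane. Put $\Omega_j=g_j\Omega$ and $J_j(y)=\{\theta\mid(y,\theta)\in\Omega_j^\circ\}$. Let $J(y)$ be the disjoint union of the $J_j(y)$, regarded as a subset of the fibre. We claim that
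\begin{equation}\label{eq:J}
[w,1_{J(y)}]=0\quad\text{if the circle $\{y\}\times S^1$ is transversal to all $\partial\Omega_j$}\;.
\end{equation}
By Sard's theorem almost every $y$ has this property.

Let $p\notin\Omega$ and write $g_jp=(y_j,\theta_j)$. For $p$ outside a proper algebraic set these points are off the axis and the $y_j$ are distinct. (For $j\neq l$ the equation $y_j=y_l$ fails when $p\in C_j$.) The function $(VE_p)\circ g_i^{-1}$ is harmonic on $\Omega_i$. It has the same Cauchy data on $C_1$ as $\sum_jw_{ij}E_{g_jp}$, where $w_{ij}$ acts on $\theta$. Since $w_{ij}$ commutes with convolution by even functions, this sum is the Newton potential of the distributions $w_{ij}\delta_{\theta_j}$ placed on the circles $y=y_j$.

These circles miss $C_1$ and do not disconnect $\Omega_i^\circ$. So the difference $u$ of the two functions is a distribution on $\Omega_i^\circ$ supported on the circles, and $\Delta u$ has transversal order zero. But $\Delta$ raises the transversal order of a non-zero distribution supported on a curve by two. Thus $u=0$, and $w_{ij}\delta_{\theta_j}$ vanishes on $J_i(y_j)$. By density and continuity, $w_{ij}\delta_\theta$ vanishes on $J_i(y)$ whenever $(y,\theta)\notin\Omega_j$. For transversal $y$ this says that $w^*$ preserves $\L^2(J(y))$. The same argument applies to $V^*$, and \eqref{eq:J} follows.

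Suppose that some $\Omega_j$ is not invariant under rotations about the axis. Then $\partial_\theta$ is somewhere transversal to $\partial\Omega_j$. So we can fix $y$ as in \eqref{eq:J} such that $J=J(y)$ has a finite, non-empty set of endpoints, each with $J$ on one side only. By d'Alembert's formula, for small $t$ the spaces $\cos\bigl(\tau(-\partial_\theta^2)^{1/2}\bigr)\L^2(J)$, $0\leq\tau\leq t$, span the $\L^2$-space of the $t$-neighborhood of $J$. Hence every $w$ commutes with the indicators of these neighborhoods. It then commutes with $\beta(\dist(\theta,J))$ for $\beta\in\C_c^\infty(0,t)$. Multiplying by a cut-off in $s$ gives an element of $\F$ that depends on $\theta$, contrary to $r=1$.

So all the $\Omega_j$ are solids of revolution about the same axis, and \eqref{eq:J} shows that $w_{1j}=0$ unless $\Omega_j=\Omega$. The operators on $\L^2(S^1)$ commuting with $\partial_\theta^2$ form the von Neumann algebra generated by $O(2)$. Therefore $w_{1j}$, acting on the angle in $\L^2(\Omega)$, belongs to $\mathcal I$. By Lemma~\ref{lem:ucp}, $V=\sum_{w_{1j}\neq0}w_{1j}V_{g_j}\in\mathcal I$.
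\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show that the curvature correction is needed and that Theorem~\ref{thm:rigid} is sharp. The third concerns regularity.

\begin{example}
Let $\Omega=\{1\leq|x|\leq2\}\subset\R^3$; any other radii work in the same way. The radial functions reduce $\Tmin$. If we write them as $F(r)/r$, the Laplacian becomes $d^2/dr^2$ on $\L^2(1,2)$. Define
\[
V\Bigl(\frac{F(r)}r\Bigr)=\frac{F(3-r)}r\;,
\]
and let $V$ be the identity on the orthogonal complement of the radial functions. This is a symmetry of order two. Its trace exchanges the normalized constants on the two spheres. As $H=-2$ on the inner sphere and $H=1$ on the outer one, $[v,H]\neq0$. Hence $Q_N$ is not invariant and $V\notin\mathcal I$.

The unitary $U=\1$ commutes with $v$, but $Q_U=Q_N$ is not invariant. The admissible unitary with $W=\{0\}$ and $A_U=-H/2$ does not commute with $v$, but $Q_U=Q_H$ is invariant. So both directions of the uncorrected criterion fail. Moreover, the condition $\partial_n\Phi+cH\gamma\Phi=0$ is invariant only for $c=\frac12$.

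The same formula defines a symmetry of the surface $[1,2]\times S^1$ with metric $dr^2+r^4d\theta^2$, which does not preserve $Q_N$ either. Thus Theorem~\ref{thm:rigid} does not extend to curved surfaces.
\end{example}

\begin{example}
For $n\geq4$ consider the smooth convex body
\[
\Omega=\{(x,y,z)\in\R^3\times\R\times\R^{n-4}\mid|x|^4+y^4+|z|^2\leq1\}\;.
\]
The functions that are radial in $x$ and odd in $y$ reduce $\Tmin$. Write them as $\Phi=F(|x|,y,z)/|x|$, where $F$ is defined on $\Omega'=\{r^4+y^4+|z|^2\leq1\}\subset\R^{n-2}$ and is odd in $r$ and in $y$. The map $\Phi\mapsto F$ is a multiple of a unitary. It matches the smooth functions with compact support in the interior, and it intertwines the two Laplacians.

Exchanging $r$ and $y$ in $F$, and acting as the identity on the orthogonal complement, therefore defines a symmetry. Its trace commutes with $H$ only if $H$ is symmetric in $r$ and $y$. However,
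\[
H=H'+\frac{8r^2}{|\nabla(r^4+y^4+|z|^2)|}\;,
\]
where the mean curvature $H'$ of $\partial\Omega'$ and the denominator are symmetric. So $Q_N$ is not invariant.
\end{example}

\begin{example}
Let $SO(2)$ act on the unit disc by rotations. Choose a unit vector $\phi\in\L^2(S^1)\setminus\H^{1/2}(S^1)$ and put $U=2\scalar{\phi}{\cdot}\phi-\1$. Then $A_U=0$, so $U$ has spectral gap at $-1$ and is admissible. Since $X_U=\{0\}$, the form $Q_U$ is the Dirichlet form, which is invariant. Yet neither $U$ nor $\widehat U$ commutes with the rotations, whose common eigenfunctions are smooth. Thus regularity cannot be omitted from Theorem~\ref{thm:forms}~(ii), even under hypotheses (a), (b) and (c). Part~(iii) applies here with $U'=-\1$.
\end{example}

\end{document}
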